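\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\tf}{\mathfrak t}
\newcommand{\kf}{\mathfrak k}
\newcommand{\M}{\mathcal M}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\sect}[1]{\vspace{.2in}{\bf #1}}

\begin{document}

\title{Triangular Matrices and Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf 1. Introduction.}
In this note we give a short proof of Witten's formulas [W1], [W2] for the volumes and intersection numbers of the moduli spaces of flat $G$-bundles on an oriented surface, in the form obtained by Liu in [L1] and [L2]. The holonomy map pushes Haar measure forward to a sum of characters, and this is easy. The difficulty is to recognize the symplectic volume in the measure induced on a fiber. We do it by adding to the usual $2$-form a symmetric term which vanishes on the fibers. The resulting bilinear form is block triangular, and the block of a handle is a product of three unipotent matrices. Its determinant can therefore be read off.

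The note has three aims. The first is to prove the main formulas (1) and (2) of [L2], for closed surfaces and for surfaces with boundary, by a single argument which allows arbitrary boundary holonomies. The second is to prove the vanishing results which accompany them. The third is to treat the singular moduli spaces.

Several proofs are known. Witten [W1], Forman [Fo], Liu and Bismut-Labourie [BL] pass through the Reidemeister torsion and its duality. Meinrenken and Woodward [MW] use cobordism of loop group spaces. Alekseev, Meinrenken and Woodward [AMW] construct a Liouville form from the spin representation, and show by Clifford algebra identities that it is multiplicative. The localization arguments of Jeffrey-Kirwan [JK] and Meinrenken [Me] also cover cohomology classes which are not considered in [L2] or here. Our proof needs no torsion, spinors, gluing, symplectic normal form or fixed point formula. Starting from the standard expression for the symplectic form, it uses linear algebra, Stokes' theorem, and the basic facts about characters and characteristic classes. The heat kernel serves only to sum a series.

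Our density $\nu$ is the Liouville measure of [AMW], and we follow their plan of computing it factor by factor. Closest in method are King and Sengupta [KS], [S1], who derive volumes from an explicit $2$-form by a determinant identity; formula (5) below is in substance that identity. As we recall it, their computation also combines the $2$-form with the square of the differential of the holonomy map. We have not been able to compare the details, and we claim no priority for that device. Intersection forms which are not skew also occur in topology [MT], with a similar determinant in [FMS]. Differentiating the volume with respect to a boundary holonomy is the idea used in [L1], and rests on the argument of Duistermaat and Heckman [DH]. The recursion in Section 5 is the familiar one for multiple Bernoulli series [BV], and the convolution in Section 6 follows an idea of Sengupta [S2].

Two limits of scope should be stated. On a singular moduli space we compute the actual volume of the open stratum, but for the other intersection numbers we adopt the definition by a limit which is proposed in [L2]. That limit need not exist, so Corollary 3 of [L2] requires an extra hypothesis; see Remark 3. Also, the sections of [L2] on non-orientable surfaces, Higgs bundles and knots concern other questions and are not treated.

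\vspace{.1in}

\S 2. The method.

\S 3. Volumes.

\S 4. Intersection numbers.

\S 5. Vanishing results.

\S 6. Singular moduli spaces.

\sect{2. The method.}

Let $G$ be a compact, connected, simply connected Lie group with center $Z(G)$. Fix an invariant inner product on its Lie algebra $\g$, and use it to measure the volumes of groups and homogeneous spaces. Let $T$ be a maximal torus with Lie algebra $\tf\simeq\tf^*$, and let $W$, $\Delta^+$, $\rho$, $P_+$ be the Weyl group, the positive roots, their half sum and the dominant weights. A weight $\mu$ defines the character $e^\mu(\exp C)=e^{\I\langle\mu,C\rangle}$. For $\lambda\in P_+$ we write $\chi_\lambda$ for the irreducible character, $d_\lambda$ for its dimension, and $p_c(\lambda)=|\lambda+\rho|^2-|\rho|^2$. Let $j=\sum_w\varepsilon(w)e^{w\rho}$ be the Weyl denominator. The centralizer $Z_c$ of $c\in T$ is connected, since $G$ is simply connected. Put
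$$J(c)=\big|\det(1-\Ad c)|_{\mathfrak z_c^\perp}\big|^{1/2}.$$
Thus $J(c)=|j(c)|$ if $c$ is regular, and $J(c)=1$ if $c$ is central.

Let $S$ be an oriented surface of genus $g$ with $s\geq1$ boundary circles, and put $n=2g-2+s$. Fix any $c_1,\dots,c_s\in T$, and let
$$M=G^{2g}\times\prod_{i=2}^sG/Z_{c_i},\qquad
f=\prod_{k=1}^g x_ky_kx_k^{-1}y_k^{-1}\prod_{i=2}^sz_ic_iz_i^{-1}:\ M\to G.$$
The group $G$ acts by conjugation on $x_k,y_k$ and by left translation on $z_i$. We write $\xi_M$ for the vector field $\frac d{dt}\big|_0\exp(t\xi)\cdot m$. With $K=Z_{c_1}$, the moduli space is
$$\M=\M_{c_1,\dots,c_s}=f^{-1}(c_1^{-1})/K,$$
and we put $2N=\dim M-\dim G-\dim K$. The space $\M_u$ of a closed surface is the case $s=1$, $c_1=u\in Z(G)$.

Write the word $f$ letter by letter as $h_1h_2\cdots$, with four letters for each handle and three for each of the holes $2,\dots,s$. Set
$$X_k=\Ad(h_1\cdots h_{k-1})(dh_k\,h_k^{-1}),\qquad X=\sum_kX_k=df\,f^{-1},$$
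$$\sigma(v,w)=\frac12\sum_{k<l}\big(\langle X_kv,X_lw\rangle-\langle X_kw,X_lv\rangle\big).$$
This is a $G$-invariant $2$-form on $M$. We use the following standard description of the symplectic structure ([AMM], \S\S 3, 5, 6, 9; see also [Go], [GHJW]).

(a) $d\sigma=-f^*\eta$, where $\eta$ is the Cartan $3$-form of $G$.

(b) $\sigma(\xi_M,v)=\frac12\langle\xi+\Ad(f)\xi,Xv\rangle$ for $\xi\in\g$.

(c) The restriction of $\sigma/4\pi^2$ to $f^{-1}(c_1^{-1})$ descends to the Atiyah-Bott form $\omega$ on $\M$, which is induced by $\frac1{4\pi^2}\int_S\langle a\wedge b\rangle$.

\noindent Our sign convention for $\omega$ is fixed by (c). No nondegeneracy statement is assumed.

Now consider the bilinear form
$$B(v,w)=\sigma(v,w)+\tfrac12\langle Xv,Xw\rangle
=\sum_{k<l}\langle X_kv,X_lw\rangle+\frac12\sum_k\langle X_kv,X_kw\rangle,$$
and the density $\nu=|\det B|^{1/2}$ on $M$. We compute $\nu$ in two ways.

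\vspace{.1in}
{\em First computation.} If $v$ is tangent to a later handle or hole than $w$, then $B(v,w)=0$. So $B$ is block triangular, and only the diagonal blocks matter. Within one block we may drop the rotation by $\Ad$ of the preceding letters.

On a handle $xyx^{-1}y^{-1}$ take the isometric coordinates $a=dx\,x^{-1}$ and $b=\Ad(x)(dy\,y^{-1})$. The four forms $X_k$ are $a,\ b,\ -Pa,\ -Qb$, where $P=\Ad(xyx^{-1})$ and $Q=\Ad(xyx^{-1}y^{-1}x^{-1})$ are orthogonal. The block is therefore
$$\begin{pmatrix}1-P&1-Q+P^{-1}Q\\-P&1-Q\end{pmatrix}
=\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-P&1\end{pmatrix}
\begin{pmatrix}1&P^{-1}Q\\0&1\end{pmatrix},$$
which has determinant $1$.

On a hole $zcz^{-1}$ take $a=dz\,z^{-1}\in\Ad(z)\mathfrak z_c^\perp$. The three forms are $a,\ 0,\ -\Ad(zcz^{-1})a$. The block is $1-\Ad(zcz^{-1})$, which has determinant $J(c)^2$. Hence $B$ is nondegenerate and
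\begin{equation}
\nu=\prod_{i=2}^sJ(c_i)\cdot d\mathrm{vol}_M.
\end{equation}

{\em Second computation.} Since $X\xi_M=\xi-\Ad(f)\xi$, property (b) gives
\begin{equation}
B(\xi_M,v)=\langle\xi,Xv\rangle,\qquad B(v,\xi_M)=-\langle\Ad(f)\xi,Xv\rangle.
\end{equation}
As $B$ is nondegenerate, $\xi_M(m)=0$ if and only if $\xi$ is orthogonal to the image of $X$ at $m$. So $f$ is a submersion exactly on the open set $M^o$ of points with finite stabilizer. For $h\in G$, let $\nu_h$ be the density on $f^{-1}(h)\cap M^o$ obtained by dividing $\nu$ by the Riemannian density of $G$, and let $L(h)$ be its total mass.

At a point of $Y^o=f^{-1}(c_1^{-1})\cap M^o$ choose a basis of $TM$ in four groups:

(i) the $\xi_M$, with $\xi$ in an orthonormal basis of $\kf=\mathrm{Lie}\,K$;

(ii) vectors $v_1,\dots,v_{2N}$ completing these to a basis of $\ker X$;

(iii) vectors $\zeta_M$, $\zeta\in\kf^\perp$, whose images $X\zeta_M=(1-\Ad f)\zeta$ form an orthonormal basis of $\kf^\perp$;

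(iv) vectors which $X$ maps to the basis of $\kf$ used in (i).

\noindent By (2), the matrix of $B$ is
\begin{equation}
\begin{pmatrix}0&0&0&1\\0&\sigma(v_k,v_l)&0&*\\0&0&F&*\\-1&*&*&*\end{pmatrix},
\qquad |\det F|=\big|\det(1-\Ad f)|_{\kf^\perp}\big|^{-1}=J(c_1)^{-2}.
\end{equation}
Therefore $\omega$ is nondegenerate on $\M^o=Y^o/K$. Since $X$ maps (iii) and (iv) to an orthonormal basis of $\g$, the value of $\nu_{c_1^{-1}}$ on the basis (i), (ii) is
\begin{equation}
|\mathrm{Pf}\,\sigma(v_k,v_l)|\,/\,J(c_1).
\end{equation}

We orient $\M^o$ by $\omega$. Integrals over it are orbifold integrals, normalized so that a point with stabilizer $Z(G)$ has weight one. That is, we integrate over $Y^o$, using the Riemannian density of $K$ along the orbits, and multiply by $\#Z(G)/\Vol(K)$. The same convention applies to quotients by $T$. Integrating (4) we get
\begin{equation}
\int_{\M^o}e^\omega=\frac{\#Z(G)\,J(c_1)}{(2\pi)^{2N}\Vol(K)}\;L(c_1^{-1}).
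\end{equation}

{\bf Remark 1.} Suppose that $c_2,\dots,c_s$ are regular. As $K$-equivariant bundles on $Y^o$ we have $T\M^o\oplus\kf\oplus\g\simeq TM$. Also $T(G/T)\oplus\tf\simeq G/T\times\g$, where the summand $\tf$ is equivariantly trivial. In the two cases considered in [L2] this gives the equalities of virtual bundles
$$T\M_u^o=(2g-2)\,\g,\qquad T\M^o_{c_1,\dots,c_s}=n\,\g-s\,\tf\quad(\mbox{all $c_i$ regular}).$$
So the Pontryagin classes of the moduli space are characteristic classes of the adjoint bundle. Moreover, let $g\geq2$ in the first case and $n\geq1$ in the second. If $\gamma$ fixes a point of $Y^o$ and acts trivially on $T\M^o$ there, then taking traces gives $\mathrm{tr}\Ad\gamma=\dim\g$, so $\gamma\in Z(G)$. By the slice theorem almost every point has stabilizer $Z(G)$, and our integrals are the ordinary ones. $\Box$

\sect{3. Volumes.}

For a Weyl-invariant polynomial $p$ on $\tf$ and $t>0$, put
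$$\phi_{p,t}(c)=\sum_{\lambda\in P_+}\frac{\chi_\lambda(c)\,\chi_\lambda(c_2)\cdots\chi_\lambda(c_s)}{d_\lambda^{\,n}}\,p(\lambda+\rho)\,e^{-tp_c(\lambda)},$$
and let $\phi_p(c)=\lim_{t\to0}\phi_{p,t}(c)$ wherever the limit exists.

By Schur's lemma, in the representation $\lambda$ the average of $zcz^{-1}$ is the scalar $\chi_\lambda(c)/d_\lambda$, and the average of $xyx^{-1}y^{-1}$ is the scalar $d_\lambda^{-2}$. By (1), $\nu$ is a product of invariant measures, so
$$\int_Md_\lambda\,\chi_\lambda(fc)\,\nu=\nu(M)\,\frac{\chi_\lambda(c)\chi_\lambda(c_2)\cdots\chi_\lambda(c_s)}{d_\lambda^{\,n}}.$$
The heat kernel of $G$ is $\Vol(G)^{-1}\sum d_\lambda\chi_\lambda(xy^{-1})e^{-tp_c(\lambda)}$. Hence the heat regularization of the measure $f_*\nu$ has at $c^{-1}$ the value $R\,\phi_{1,t}(c)$, where
$$R=\frac{\nu(M)}{\Vol(G)}=\Vol(G)^n\prod_{i=2}^s\frac{J(c_i)}{\Vol(Z_{c_i})}.$$

On any open set where a measure has a smooth density, its heat regularization converges to that density, locally uniformly with all derivatives. On the open set of regular values of $f$, the measure $f_*\nu$ has the smooth density $L$. So $R\,\phi_{1,t}(c)\to L(c^{-1})$ there in the $C^\infty$ sense. If $c_1^{-1}$ is a regular value, then $\M=\M^o$, and (5) becomes the volume formula
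\begin{equation}
\int_\M e^\omega=A\,\phi_1(c_1),\qquad
A=\frac{\#Z(G)\Vol(G)^n}{(2\pi)^{2N}}\prod_{i=1}^s\frac{J(c_i)}{\Vol(Z_{c_i})}.
\end{equation}

\sect{4. Intersection numbers.}

Assume that $c_1^{-1}$ is a regular value of $f$. Then $Y_0=f^{-1}(c_1^{-1})\to\M$ is a principal $K$-bundle, in the orbifold sense, for the right action $m\cdot k=k^{-1}m$. Its extension to $G$ is the universal bundle restricted to a point of $S$. Choose a connection on it and write its curvature as $4\pi^2\Omega$. We extend $p$ to an invariant polynomial on $\g$, so that $p(\I\Omega)$ is a closed form on $\M$.

We now move the first holonomy. Let $c=c_1\exp C$, where $C$ lies in a ball $U$ about $0\in\tf$, so small that every $c^{-1}$ is a regular value. Let $\alpha_1,\dots,\alpha_r$ be the positive roots with $e^\alpha(c_1)=1$, so that $\dim K/T=2r$. For $U$ small,
\begin{equation}
j(c)=\langle\alpha_1,C\rangle\cdots\langle\alpha_r,C\rangle\cdot(\mbox{a smooth function without zeros}).
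\end{equation}
Let $U_+\subset U$ be the convex set where all $\langle\alpha_k,C\rangle>0$. For $C\in U_+$ the element $c$ is regular, and we let $V(C)$ be the volume of $\M_{c,c_2,\dots,c_s}$. Put $D=-\I\,\partial/\partial C$. We shall compute the limit of $p(D)V/V$ at $C=0$ from the series and from the geometry.

\vspace{.1in}
{\em The series.} By the Weyl character formula, $j\phi_{p,t}=p(D)(j\phi_{1,t})$. By Section 3 the right side converges in $C^\infty(U)$ as $t\to0$. Division by a linear form is continuous on the smooth functions which it divides, as one sees from $F(x,x')/x=\int_0^1\partial_1F(\tau x,x')\,d\tau$. So by (7), $\phi_{p,t}$ converges in $C^\infty(U)$. In particular $\phi_p$ is smooth near $c_1$, and $j\phi_p=p(D)(j\phi_1)$.

On $U_+$, $|j|$ is a constant multiple of $j$, and (6) reads $V=A'|j|\phi_1$ with a constant $A'>0$. Therefore
\begin{equation}
p(D)V=A'\,|j(c)|\,\phi_p(c)\qquad\mbox{on }U_+.
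\end{equation}

{\em The geometry.} Let $Y=\{m\in M: f(m)^{-1}\in c_1\exp U\}$. Then $C:Y\to U$ is a proper submersion with fibers $Y_C=f^{-1}(c^{-1})$, and $T$ acts on $Y$ with finite stabilizers. Since $f(Y)\subset T$, (a) and (b) give on $Y$
$$d\sigma=0,\qquad\sigma(\xi_M,\cdot)=-d\langle C,\xi\rangle\quad(\xi\in\tf).$$
Choose a $T$-invariant $\tf$-valued $1$-form $\theta$ on $Y$ with $\theta(\xi_M)=-\xi$. The forms
$$\tilde\omega=\frac{\sigma+d\langle C,\theta\rangle}{4\pi^2},\qquad\Omega_T=\frac{d\theta}{4\pi^2}$$
are closed and descend to $Y/T$. On $Y_C$ we have $\sigma/4\pi^2=\tilde\omega-\langle C,\Omega_T\rangle$. Orient the fibers $Y_C/T$ continuously in $C$. By Stokes' theorem, the integral over $Y_C/T$ of a monomial in $\tilde\omega$ and the components of $\Omega_T$ is independent of $C$. Expanding the exponential, we obtain
\begin{equation}
\int_{Y_C/T}e^{\sigma/4\pi^2}=\int_{Y_0/T}e^{\omega-\langle C,\Omega_T\rangle},
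\end{equation}
where $\omega$ is pulled back from $\M$. The right side does not depend on the connection, so on $Y_0$ we may take $\theta$ to be the $\tf$-component of our $K$-connection.

The fibers of $Y_0/T\to\M$ are copies of $K/T$. On them $\langle C,d\theta\rangle$ is the invariant form $-\langle C,[\xi,\zeta]\rangle$, which is nondegenerate for $C\in U_+$. The fiber integral of $e^{-\langle C,\Omega_T\rangle}$ has no terms of degree less than $r$ in $C$. Its term of degree $r$ is the number
$$\kappa(C)=\frac1{r!}\int_{K/T}(-\langle C,\Omega_T\rangle)^r,$$
which is nonzero on $U_+$. Orient $K/T$ so that $\kappa>0$ on $U_+$, and give $Y_0/T$ the product orientation. This fixes the orientations in (9).

For $C\in U_+$ these are the symplectic orientations. Indeed, on each component of $Y$ the two orientations either agree throughout $U_+$ or disagree throughout $U_+$. Apply (9) to that component at $\epsilon C$. The right side is $\epsilon^r\kappa(C)$ times a positive volume, plus $O(\epsilon^{r+1})$. It is positive for small $\epsilon>0$, so they agree.

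Thus (9) equals $V(C)$ on $U_+$. Applying $p(D)$ inserts the factor $p(\I\Omega_T)$, which by Chern-Weil theory is cohomologous to the pull-back of $p(\I\Omega)$. Integrating over the fibers gives, for $C\in U_+$,
\begin{equation}
(p(D)V)(\epsilon C)=\epsilon^r\kappa(C)\int_\M p(\I\Omega)e^\omega+O(\epsilon^{r+1}).
\end{equation}

{\em Comparison.} If $\M$ is empty, then $V=0$ near $0$, and $\phi_p(c_1)=0$ by (8) and continuity. Otherwise divide each of (8) and (10) by its own case $p=1$, and let $\epsilon\to0$. The factors $A'|j|$ and $\kappa$ cancel, leaving
$$\frac{\int_\M p(\I\Omega)e^\omega}{\int_\M e^\omega}=\frac{\phi_p(c_1)}{\phi_1(c_1)}.$$
Together with (6), this proves the main result.

\vspace{.1in}
{\bf Theorem.} {\em Let $c_1,\dots,c_s\in T$ be such that $c_1^{-1}$ is a regular value of $f$. For every Weyl-invariant polynomial $p$,
\begin{multline}
\int_{\M_{c_1,\dots,c_s}}p(\I\Omega)e^\omega=\frac{\#Z(G)\Vol(G)^{2g-2+s}}{(2\pi)^{2N}}\prod_{i=1}^s\frac{J(c_i)}{\Vol(Z_{c_i})}\\
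\times\lim_{t\to0}\sum_{\lambda\in P_+}\frac{\prod_{i=1}^s\chi_\lambda(c_i)}{d_\lambda^{2g-2+s}}\,p(\lambda+\rho)\,e^{-tp_c(\lambda)}.
\end{multline}
The limit exists, and is a smooth function of the first holonomy near $c_1$.}
\vspace{.1in}

If all $c_i$ are regular, then $J(c_i)/\Vol(Z_{c_i})=|j(c_i)|/\Vol(T)$, and (11) is formula (2) of [L2]. If $s=1$ and $c_1=u$ is central, then (11) and the continuity of the limit give formula (1) of [L2]:
$$\int_{\M_u}p(\I\Omega)e^\omega=\frac{\#Z(G)\Vol(G)^{2g-2}}{(2\pi)^{2N_u}}\lim_{c\to u}\lim_{t\to0}\sum_{\lambda\in P_+}\frac{\chi_\lambda(c)}{d_\lambda^{2g-1}}\,p(\lambda+\rho)\,e^{-tp_c(\lambda)}.$$
Here $2N_u=(2g-2)\dim G$, and one may simply put $c=u$. If the series in (11) converges at $t=0$ when ordered by increasing $p_c(\lambda)$, in particular if it converges absolutely, then by Abel's theorem the limit is its sum.

{\bf Remark 2.} In [L2] the curvature is written $2\pi\Omega$, and $j(c_i)$ appears in place of $|j(c_i)|$. With $\omega$ and the weights normalized as above, the factor has to be $4\pi^2$, and the absolute value fixes a phase. For example, take $G=SU(2)$ with the inner product $-\mathrm{tr}(\xi\zeta)$, $g=2$ and $u=-1$. Then (11) gives the classical values $\int e^\omega=1/12$ and $\int p_1(\mathrm{ad})\,\omega=-2$. $\Box$

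\sect{5. Vanishing results.}

In this section $n\geq1$ and $c_2,\dots,c_s$ are regular. Let $\pi(\mu)=\prod_{\alpha\in\Delta^+}\langle\alpha,\mu\rangle$, so that $d_\lambda=\pi(\lambda+\rho)/\pi(\rho)$. Let $\Psi$ be the limit of $j\phi_{1,t}$ as a distribution on $T$. Expand each $j\chi_\lambda$ by the Weyl character formula. Since $n\equiv s$ modulo $2$, the summand is Weyl-invariant as a function of $\mu=\lambda+\rho$, and the sum can be extended over all regular weights. It follows that $\Psi$ is a finite linear combination of translates of
$$\sum_{\pi(\mu)\neq0}e^\mu/\pi(\mu)^n.$$

More generally, for a list of roots $\beta_1,\dots,\beta_k$ and a set of roots $\Lambda$, consider the distribution
$$E=\sum_\mu\frac{e^\mu}{\langle\beta_1,\mu\rangle\cdots\langle\beta_k,\mu\rangle},$$
summed over the weights $\mu\perp\Lambda$ for which the denominator is nonzero. We claim that {\em every derivative of $E$ of order greater than $k$ is supported in a finite union of kernels of nontrivial characters.}

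If $\Lambda$ and the $\beta_l$ do not span $\tf$, some weight $\mu_0\neq0$ is orthogonal to all of them. Then $e^{\mu_0}E=E$, so $E$ itself is supported in the kernel of $e^{\mu_0}$. If they span $\tf$, it suffices to take the first derivative along one of them. Along a root in $\Lambda$ it is zero, which settles the case $k=0$. Along $\beta_l$ it is, up to a factor $\I$, the difference of two series of the same kind with $\beta_l$ omitted, one for $\Lambda$ and one for $\Lambda\cup\{\beta_l\}$. The claim follows by induction on $k$.

Now let $c_1\in T$ be arbitrary, define $r$ and $U$ so that (7) holds, and let $p$ be homogeneous with
$$\deg p>n|\Delta^+|-r.$$
Apply the claim with $k=n|\Delta^+|$, and shrink $U$. Outside finitely many hyperplanes through $0$, all derivatives of $p(D)\Psi$ of order $r$ vanish. So on each of the complementary cones in $U$, $p(D)\Psi$ is a polynomial in $C$ of degree less than $r$, and is zero if $r=0$.

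Wherever $c^{-1}$ is a regular value we have $p(D)\Psi=j\phi_p$. Such $c$ form an open dense subset of $T$, by Sard's theorem and conjugation invariance. If $\phi_p$ is bounded on this set near $c_1$, then by (7) each of the polynomials is $O(|C|^r)$, and so is zero. We have shown:

\vspace{.05in}
($*$) {\em If $\deg p>n|\Delta^+|-r$, then near $c_1$ the function $\phi_p$ is either unbounded or identically zero.}
\vspace{.05in}

When $c_1^{-1}$ is a regular value, $\phi_p$ is smooth near $c_1$, so it vanishes. The cases $r=|\Delta^+|$ and $r=0$ give the following.

\vspace{.1in}
{\bf Corollary 1.} {\em Let $u\in Z(G)$, with $u^{-1}$ a regular value of $f$. If $p$ is homogeneous and $\deg p>(2g-2)|\Delta^+|$, then $\int_{\M_u}p(\I\Omega)e^\omega=0$.}

\vspace{.1in}
{\bf Corollary 2.} {\em Let all $c_i$ be regular, with $c_1^{-1}$ a regular value of $f$. If $p$ is homogeneous and $\deg p>(2g-2+s)|\Delta^+|$, then $\int_{\M_{c_1,\dots,c_s}}p(\I\Omega)e^\omega=0$.}
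\vspace{.1in}

By Remark 1, every polynomial in the Pontryagin classes of the moduli space is of the form $p(\I\Omega)$. So these statements contain Corollaries 1 and 2 of [L2].

\sect{6. Singular moduli spaces.}

Let $g\geq2$, and make no assumption on the $c_i$. Formula (5) is still valid, so to find the volume of $\M^o$ we only need $L$ at the critical values.

Split off the first handle, writing $M=G^2\times M'$, $f=f_1f'$ and $\nu=\nu_1\times\nu'$. By the computation in Section 3, the coefficients of $f_{1*}\nu_1$ and $f'_*\nu'$ in the basis of characters are $O(1/d_\lambda)$. The Weyl dimension formula gives $d_\lambda\geq\prod(\lambda_k+1)$, where the $\lambda_k$ are the coordinates of $\lambda$ in the fundamental weights. So $\sum d_\lambda^{-2}<\infty$, and the two measures have nonnegative densities $\varrho_1,\varrho'\in L^2(G)$. Hence $f_*\nu$ has the continuous density $\varrho=\varrho_1*\varrho'$. Moreover $\varrho(c^{-1})=R\,\phi_1(c)$, where the series now converges absolutely at $t=0$. We show that $L=\varrho$ everywhere.

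Let $\psi$ be smooth and compactly supported in $M^o$, with $0\leq\psi\leq1$. Then $f_*(\psi\nu)$ has the smooth density $L_\psi(h)=\int\psi\,\nu_h$. By continuity $L_\psi\leq\varrho$ at every point. Taking the supremum over $\psi$ gives $L\leq\varrho$.

Conversely, the critical set of $f_1$ is null, because its image is null by Sard's theorem and $f_{1*}\nu_1$ has a density. Choose smooth $\psi_k\geq0$ on $G^2$, compactly supported in the complement of this set and increasing to $1$ there. The densities $\varrho_{1,k}$ of $f_{1*}(\psi_k\nu_1)$ increase to $\varrho_1$ almost everywhere. As functions on $M$, the $\psi_k$ are compactly supported in $M^o$. So for every $h$, by monotone convergence,
$$L(h)\geq L_{\psi_k}(h)=(\varrho_{1,k}*\varrho')(h)\longrightarrow\varrho(h).$$
Thus $L=\varrho$, and for all $c_1,\dots,c_s$ we have, with $A$ as in (6),
\begin{equation}
\int_{\M^o}e^\omega=A\sum_{\lambda\in P_+}\frac{\prod_{i=1}^s\chi_\lambda(c_i)}{d_\lambda^{2g-2+s}}.
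\end{equation}

Now let $s=1$ and $c_1=u\in Z(G)$. By Remark 1, $\M_u^o$ differs from the stratum of principal orbits by a null set. This stratum is in general not compact, and for nonconstant $p$ an integral over it depends on the connection. In [L2] it is proposed to define that integral as
$$I_u(p)=\frac{(2\pi)^{\dim G/T}}{\Vol(G/T)}\lim_{c\to u}\frac1{|j(c)|}\int_{\M_c}p(\I\Omega)e^\omega,$$
where $c$ runs over the regular elements for which $c^{-1}$ is a regular value. Applying the Theorem to $\M_c$ gives formula (3) of [L2]:
\begin{equation}
I_u(p)=\frac{\#Z(G)\Vol(G)^{2g-2}}{(2\pi)^{2N_u}}\lim_{c\to u}\lim_{t\to0}\sum_{\lambda\in P_+}\frac{\chi_\lambda(c)}{d_\lambda^{2g-1}}\,p(\lambda+\rho)\,e^{-tp_c(\lambda)},
\end{equation}
where each side exists exactly when the other does. If $\sum|p(\lambda+\rho)|\,d_\lambda^{2-2g}<\infty$, both limits can be taken term by term, since $|\chi_\lambda|\leq d_\lambda$. In particular, by (12), $I_u(1)$ is the volume of $\M_u^o$. From ($*$) we obtain

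\vspace{.1in}
{\bf Corollary 3.} {\em Let $p$ be homogeneous with $\deg p>(2g-2)|\Delta^+|$. If the limit $I_u(p)$ exists and is finite, then it is zero.}
\vspace{.1in}

{\bf Remark 3.} The existence of the limit is not assumed in Corollary 3 of [L2], but it has to be. Take $G=\mathrm{Spin}(5)$, $u=e$ and $p(\mu)=\pi(\mu)^{2g-2}|\mu|^2$, which has degree $(2g-2)|\Delta^+|+2$. Write $\lambda+\rho=(a,b)$, where $a>b>0$ lie in $\frac12\mathbb Z$. The coefficient $p(\lambda+\rho)/d_\lambda^{2g-1}$ is a positive constant times
$$\frac{a^2+b^2}{ab(a^2-b^2)}=\frac1{ab}+\frac1{a(a-b)}-\frac1{a(a+b)},$$
which is square summable. So $\phi_{p,t}$ is the heat regularization of a function in $L^2(G)$, and this function equals $\phi_p$ almost everywhere. If $\phi_p$ were bounded near $e$, it would vanish near $e$ by ($*$), and then $\phi_{p,t}(e)\to0$ as $t\to0$. But $\phi_{p,t}(e)$ is a sum of positive terms which increase as $t$ decreases. Hence $\phi_p$ is unbounded near $e$, and $I_e(p)$ has no finite value. $\Box$

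\end{document}
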